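# Vertex-corrected Eliashberg equations for correlated superconductors and their pairing symmetry at low doping

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the Eliashberg equations of the square-lattice $U=\infty$ Hubbard model with ionic and covalent electron–phonon coupling, keeping all vertex corrections that contribute at order $1/N$ of the slave-boson expansion. We then analyse the pairing problem without restricting the form of the gap. As the hole concentration $\delta$ tends to zero, we prove that $d_{xy}$ is the unique leading channel for every fixed electron–phonon coupling. Its coupling constant has a limit of at least $\pi/(2N)$. The $s$- and $d_{x^2-y^2}$-wave constants stay below $6/(5N)$, the $p$-wave constant vanishes, and the phonon contribution is $O(\delta\ln\delta^{-1})$. At low electron density, $p$-wave pairing leads below an explicit threshold of the coupling.

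## I. Introduction

Strong Coulomb repulsion changes both the size and the momentum dependence of the electron–phonon interaction. Since the cuprates show clear lattice effects together with a $d$-wave gap, it is natural to ask which pairing symmetry the two interactions select.

Wysokiński [1] derived Eliashberg equations for the $U=\infty$ model with ionic and covalent coupling. He restricted pairs to neighbouring sites, treated the slave bosons in mean field, and projected the phonon kernel numerically on a few harmonics. He found $d_{x^2-y^2}$ pairing at low hole doping, $p$-wave pairing at intermediate filling and extended $s$-wave pairing at low density. He also pointed out that the omitted fermion–boson vertex corrections contain no small parameter.

The $1/N$ expansion controls these corrections. Kotliar and Liu [2] obtained the boson-exchange interaction without phonons. From Fermi-surface averages they reported $d$-wave attraction near half filling and $p$-wave attraction at lower density. Later work found that correlations suppress the phonon vertex [3], favour forward scattering [4] and allow phonon-driven phase separation [5]. The vertex has also been studied for covalent coupling [6] and with four slave bosons [7]. Gap equations have been solved in a Hubbard-operator expansion [8], and pairing at finite $U$ has recently been studied with and without phonons [9–11]. Where these works rank the pairing channels, they do so numerically. We know of no analytic determination of the leading channel of the $1/N$ kernel near the Mott insulator.

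Here we supply one for the model of Ref. [1]. We assume neither Migdal's theorem nor a range for the pairs, and we compare all gap functions in all five representations of the point group.

Section II defines the model. Section III derives the equations by standard $1/N$ perturbation theory. Section IV states and proves two theorems about the resulting kernel and discusses their scope.

## II. The Model

We give the fermions $N$ components and write

$$
H=\frac2N\sum_{ij\sigma}\Big(t_{ij}+\sqrt{\tfrac2N}\sum_{l\alpha}T^\alpha_{ijl}u^\alpha_l\Big)c^+_{i\sigma}c_{j\sigma}b_ib^+_j
+\sqrt{\tfrac2N}\sum_{il\alpha\sigma}V^\alpha_{il}u^\alpha_l\,c^+_{i\sigma}c_{i\sigma}+H_{\rm ph}. \tag{1}
$$

A multiplier $\Lambda_i$ imposes $\sum_\sigma c^+_{i\sigma}c_{i\sigma}+b_i^+b_i=N/2$. For $N=2$ this is the model of Ref. [1]. Hopping connects nearest neighbours. We set $4t=1$, so that $\epsilon_k=-(\cos k_x+\cos k_y)/2$. The phonons have mass $M$ and frequency $\omega_0>0$.

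The covalent and ionic matrix elements for $p\to p+q$ are $i\,g\cdot u_q$ and $i\,V_q\cdot u_q$, where

$$
g^\alpha=V_c[\sin(p_\alpha+q_\alpha)-\sin p_\alpha],\qquad V_q=V_i\,q+O(|q|^3). \tag{2}
$$

Here $V_q$ is any real, smooth, periodic function that transforms as a vector, for example $V_q^\alpha=V_i\sin q_\alpha$. The length $|q|$ is measured modulo the reciprocal lattice, and $\langle\cdots\rangle$ is the Brillouin-zone average.

In the radial gauge [12], $b_i=\sqrt{N/2}\,r_i$. At the uniform saddle point $r^2=\delta=1-n$, where $n/2$ is the filling of one component. The quasiparticle energy is $\delta\,e_k$, with

$$
e_k=\epsilon_k+m,\qquad n=2\langle f_k\rangle .
$$

Here $f_k$ is the Fermi occupation and $0<m<1$.

To describe fluctuations we put $r_i^2=\delta(1+\zeta_i)$, so that

$$
r_ir_j=\delta\big[1+\tfrac12(\zeta_i+\zeta_j)-\tfrac18(\zeta_i-\zeta_j)^2+\dots\big]. \tag{3}
$$

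We absorb the ionic potential into $\Lambda_i$. It then couples, with opposite sign, only to the boson density. We write the fluctuation of the shifted multiplier as $\delta\,(v_i+m\zeta_i)$, with $v$ integrated along the imaginary direction, and set $w_q=i\sqrt{2/N}\,u_q$. The fields $\Phi=(v,\zeta,w)$ scatter a fermion from $p$ to $p+q$ with the vertex

$$
\delta\,(1,\bar e,g),\qquad \bar e=\tfrac12(e_p+e_{p+q}). \tag{4}
$$

## III. Equations of superconductivity

Let $e,f$ refer to momentum $p$ and $e',f'$ to $p+q$. Put $\Delta=e'-e$ and $z=\nu/\delta$, where $\nu$ is the transferred Matsubara frequency. Define

$$
[X]=\Big\langle X\,\frac{(f-f')\Delta}{\Delta^2+z^2}\Big\rangle_p .
$$

The vertices (4) are invariant under $p\to-p-q$, so every fermion bubble has this form.

Integrating out the fermions gives the quadratic action $\frac12N\delta\sum\bar\Phi B\Phi$, with

$$
B=\begin{pmatrix}-a&d&-[g]^T\\ d&S&j^T\\ -[g]&j&\dfrac{M(\nu^2+\omega_0^2)}{2\delta}-[gg^T]\end{pmatrix}, \tag{5}
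$$

$$
a=[1],\qquad d=\frac\delta2-[\bar e],\qquad j=\tfrac12\langle(f+f')g\rangle-[\bar e g]-\tfrac12V_q ,
$$

$$
S=\delta m+\tfrac14\langle(f-f')\Delta\rangle-[\bar e^2].
$$

The square brackets are the bubbles. The constraint supplies $\delta/2$, $\delta m$ and $-V_q/2$. The average in $S$ comes from the last term of (3), and the average in $j$ comes from the fermion–phonon–boson vertex. Since $\bar e^2-\Delta^2/4=ee'$,

$$
S=\delta m-[ee']+\tfrac14z^2a . \tag{6}
$$

At zero temperature only $ee'<0$ contributes, so $S>0$.

Each propagator of $\Phi$ carries a factor $1/N$ and each closed fermion loop a factor $N$. At order $1/N$, the irreducible Cooper vertex is therefore the exchange of one propagator $B^{-1}$. Crossed diagrams and the simultaneous exchange of a phonon and a boson are of order $1/N^2$, whatever the value of $\omega_0$.

Write this vertex as $(\delta/N)W$, with $W=-(1,\bar e,g)B^{-1}(1,\bar e,g)^T$. Block inversion of (5) gives

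$$
W=W^{\rm el}+W^{\rm ph},\qquad W^{\rm el}=\frac{S-2d\bar e-a\bar e^2}{D},\qquad W^{\rm ph}=-\tilde g^T\mathcal D\tilde g . \tag{7}
$$

Here $D=aS+d^2$, and the dressed vertex and phonon propagator are

$$
\tilde g=g-\frac{(S-d\bar e)[g]+(d+a\bar e)j}{D},\qquad
\mathcal D^{-1}=\frac{M(\nu^2+\omega_0^2)}{2\delta}-\Pi, \tag{8}
$$

$$
\Pi=[gg^T]+\frac{a\,jj^T-S[g][g]^T-d\,([g]j^T+j[g]^T)}{D}. \tag{9}
$$

This construction follows Refs. [2,5], with the covalent coupling added.

With the usual decomposition of the Nambu self-energy, the linearized Eliashberg equations are

$$
\begin{pmatrix}\omega(1-Z_k)\\ \chi_k-\chi^0_k\\ \phi_k\end{pmatrix}
=\frac{\delta\,T}{N}\sum_{\omega'}\Bigg\langle\frac{W(k,k';\omega-\omega')}{(\omega'Z_{k'})^2+(\delta e_{k'}+\chi_{k'})^2}
\begin{pmatrix}\omega'Z_{k'}\\ \delta e_{k'}+\chi_{k'}\\ -\phi_{k'}\end{pmatrix}\Bigg\rangle_{k'} . \tag{10}
$$

The term $\chi^0$ collects frequency-independent shifts of order $1/N$.

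At fixed $\delta$ and large $N$, Eq. (10) is a weak-coupling problem. The coefficient of its Cooper logarithm is the static, zero-temperature operator

$$
(\mathcal W\phi)(k)=\oint_{e_{k'}=0}W(k,k';0)\,\phi(k')\,d\mu(k'),\qquad d\mu=\frac{dl}{4\pi^2|\nabla e|}. \tag{11}
$$

Let $\lambda_\Gamma$ be the top of the spectrum of $-\mathcal W$ in the representation $\Gamma$ of $C_{4v}$. The coupling constant is $\lambda_\Gamma/N$. If it is positive, the mean-field transition temperature obeys $\ln T_c^\Gamma\sim-N/\lambda_\Gamma$. We label $A_1,B_1,B_2,A_2,E$ by $s,\ x^2-y^2,\ xy,\ g,\ p$.

## IV. Results and discussion

**Theorem 1.** *Fix $V_c$, $V_q$, $M$ and $\omega_0$, and let $\delta\to0$.*

*(a) For small $\delta$ the uniform saddle point is stable against small static fluctuations. The phonons change each $\lambda_\Gamma$ by $O(\delta\ln\delta^{-1})$.*

*(b) The eigenvalues satisfy*

$$
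\lambda_{xy}\to\lambda_*,\qquad\lambda_g\to\frac\pi2,\qquad\lambda_p\to0,\qquad\limsup\max(\lambda_s,\lambda_{x^2-y^2})<\frac65 .
$$

*Here $\lambda_*$ is the norm on $L^2(1,\infty)$ of the parameter-free kernel $\frac12(F_+^{-1}+F_-^{-1})$ given by Eq. (24), and $\pi/2\le\lambda_*\le\pi/2+\sqrt{\ln2}$.*

*(c) For every $\varepsilon>0$ and all sufficiently small $\delta$,*

$$
\lambda_{xy}-\lambda_g\ge(\ln\delta^{-1})^{-\varepsilon}.
$$

*In particular, $d_{xy}$ is the unique leading channel on an interval $0<\delta<\delta_0$.*

The proof has six steps. Below, $c$ and $C$ are positive constants independent of $\delta$ and the momenta, and $\asymp$ means equality up to such constants. The norm $\|\cdot\|_2$ of a kernel is its Hilbert–Schmidt norm. The large parameter is

$$
R=1+\operatorname{arcosh}m^{-1/2}=\tfrac12\ln m^{-1}+O(1).
$$

The density of states is logarithmic, so $\oint d\mu\asymp R$ and $\delta\asymp mR$.

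*Step 1. The Lindhard function.* Put $F(q)=\pi^2a/2$ at $z=0$. Define

$$
E=\tfrac12|\cos q_x-\cos q_y|,\qquad E_m=\max(E,m),\qquad \ell=\ln E_m^{-1},
$$

and let $\eta=\max_\alpha|\cos(q_\alpha/2)|$ and $\xi=\max_\alpha|\sin(q_\alpha/2)|$. We claim that, for small $m$,

$$
c(1+\ell)\{1+\min(\ell,\ln\eta^{-1})\}\le F\le C(1+\ell)^2, \tag{12}
$$

$$
|F-\ell|\le C(1+\xi^2\ell)\qquad\text{if }\xi\le\tfrac12 . \tag{13}
$$

By the Feynman-parameter identity, $a$ is the average over $0<\tau<1$ of the density of states at zero energy of the band $(1-\tau)e_p+\tau e_{p+q}$. Up to a shift of $p$, this band is $m-\frac12(t_x\cos p_x+t_y\cos p_y)$, where

$$
t_\alpha^2=s^2+(1-s^2)\cos^2(q_\alpha/2),\qquad s=|2\tau-1| .
$$

Put $t_\pm=|t_x\pm t_y|/2$. The standard density of states of the rectangular lattice gives

$$
F=\int_0^1\frac{ds}{h}\,\mathsf K\Big(\frac{h'}h\Big)\,\theta(t_+-m),\qquad h^2=t_+^2-\min(m^2,t_-^2),\quad h'^2=|m^2-t_-^2| . \tag{14}
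$$

Here $\mathsf K(\kappa)$ is the complete elliptic integral of the first kind with *complementary* modulus $\kappa$. For $0<\kappa\le1$ it obeys [13]

$$
\ln\frac4\kappa\le\mathsf K(\kappa)\le\Big(1+\frac{\kappa^2}4\Big)\ln\frac4\kappa,\qquad \mathsf K(\kappa)\le\frac\pi2+\ln\frac1\kappa . \tag{15}
$$

For the lower bound, note that $t_+t_-=(1-s^2)E/4$. Hence $h'\le\min(t_+,E_m/t_+)$. Also $h'\le h\le t_+$ and $s\le t_+\le s+\eta$. The function $h^{-1}\ln(4h/h')$ decreases for $h\ge h'$. For $s\ge s_0=E_m^{1/4}/2$, the integrand is therefore at least $\max(\ln4,\ell/2)/(s+\eta)$. The lower bound in (12) follows from

$$
\int_{s_0}^1\frac{ds}{s+\eta}\ge\max\Big\{\ln\frac43,\ \min\Big(\frac\ell4,\ln\frac1\eta\Big)-\ln2\Big\}.
$$

For the upper bound, consider

$$
Q(s)=(t_+^2-m^2)(t_-^2-m^2)=\tfrac1{16}(1-s^2)^2E^2-\tfrac12m^2(t_x^2+t_y^2)+m^4 .
$$

This polynomial has degree at most four, and its largest coefficient is $\asymp E_m^2$. Factorizing it over its complex roots $s_i$ gives

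$$
-C\le-\tfrac12\ln|Q|-\ell\le C+\sum_i\ln_+|s-s_i|^{-1}. \tag{16}
$$

On the support of (14), $h'^2\ge|Q|$ and $1\ge h^2\ge t_xt_y\ge s\max(s,E_m)$. The decreasing weight $\{s\max(s,E_m)\}^{-1/2}$ has integral $2+\ell$. By rearrangement, its integral against $\ln_+|s-s_i|^{-1}$ is at most its integral against $\ln(2/s)$, which is $O((1+\ell)^2)$. This proves (12).

If $\xi\le1/2$, then $h=1+O(\xi^2)$ and $\mathsf K=-\frac12\ln|Q|+O(1)$, so (16) gives (13).

When $E$ is bounded away from zero, the same estimates bound the integrand uniformly in $L^{3/2}(0,1)$. Thus $F$ is jointly continuous in $(q,m)$ at $m=0$, $E>0$.

*Step 2. The phonons.* We first show that

$$
S\ge c|q|^2,\qquad |d|\le CmR^2 . \tag{17}
$$

By (6), $S-\delta m$ is the zone average of $\theta(-ee')|ee'|/(|e|+|e'|)$. It is continuous in $(q,m)$, including $m=0$. It is positive for $q\ne0$, because no nonzero translation preserves the Fermi sea. By compactness it suffices to treat small $q$.

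Near at least one of the points where the Fermi line crosses a zone diagonal, $|\Delta|\asymp|q|$ on a neighbourhood of fixed size. There the strip with $ee'<0$ and $|e|,|e'|\ge|\Delta|/3$ has area at least $c|q|$. This gives the bound on $S$.

In $[\bar e]$, the set where $\min(|\epsilon_p|,|\epsilon_{p+q}|)\le m$ has measure at most $2\delta$, and the integrand has modulus at most $1/2$. On the complement, $e$ and $\epsilon$ have the same signs at both momenta. There the part $(\epsilon_p+\epsilon_{p+q})/2$ of $\bar e$ cancels under $p\to p+(\pi,\pi)$. Hence $|[\bar e]|\le\delta+ma$. Since (12) gives $c\le a\le CR^2$, the bound on $d$ follows.

Equation (2) gives $|g|,|j|\le C|q|$ and $|[g]|\le Ca|q|$. Moreover $D\ge aS$ and $D\ge2|d|\sqrt{aS}$. On the Fermi line $\bar e=0$, so (8), (9) and (17) yield

$$
|\tilde g|\le|g|+\frac{|[g]|}a+\frac{|j|}{2\sqrt{aS}}\le C,\qquad \|\Pi\|\le Ca\le CR^2 .
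$$

Since $\delta R^2\to0$, we get $0<\mathcal D\le C\delta$. The stiffness $D/a$ of $\zeta$, obtained by integrating out $v$, is also positive. Finally, $|W^{\rm ph}|\le C\delta$, so the phonon part of (11) has norm $O(\delta R)$. This proves (a).

*Step 3. Reduction to one octant.* With $\alpha=(\pi-k_x-k_y)/2$ and $\beta=(\pi-k_x+k_y)/2$, the Fermi line is $\sin\alpha\sin\beta=m$. We parametrize its arc $0<k_y<k_x$ as $k(x)$, $1<x<R$, by

$$
\sin\beta=\frac1{\cosh X},\qquad\sin\alpha=m\cosh X,\qquad X=x-1 . \tag{18}
$$

Then $d\mu=dx/(2\pi^2\cos\alpha)=(1+O(m))\,dx/(2\pi^2)$. The whole line consists of the arcs $\gamma k(y)$ with $\gamma\in C_{4v}$. We write $Y=y-1$.

On the Fermi line, (17) gives

$$
0\le\frac1a-W^{\rm el}=\frac{d^2}{aD}\le C\min\Big(1,\frac{m^2R^4}{|q|^2}\Big).
$$

Because $|d\beta/dy|\ge\sqrt m$, the values of $y$ with $|q|<m^{3/4}$ at fixed $x$ have measure $O(m^{1/4})$. Thus every row and column integral of this difference is $O(m^{1/4})$, and so is its operator norm. Up to an error of this size, $\mathcal W$ consists of the blocks

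$$
\mathcal W_\gamma(x,y)=\frac1{4F(k(x)-\gamma k(y))}\qquad\text{on }L^2(1,R). \tag{19}
$$

The Fermi line approaches a square, whose corners lie at two inequivalent saddle points. The eight group elements form four pairs $\pm\gamma$:

| $\pm\gamma$ | sides of the square | saddle point | $\ell_*$ |
|---|---|---|---|
| identity, inversion | parallel | same | $2R-\lvert x-y\rvert$ |
| diagonal mirrors | parallel | different | $2R-\lvert x-y\rvert$ |
| axial mirrors | adjacent | same | $x+y$ |
| rotations by $\pm\pi/2$ | adjacent | different | $x+y$ |

In each case $\ell=\ell_*+O(1)$. To see this, write $E=|\sin(\alpha-\alpha')\sin(\beta-\beta')|$, where the primes refer to $\gamma k(y)$. The first two pairs preserve $(\sin\alpha,\sin\beta)$, and the last two exchange its entries. Put $\rho=1/\cosh X$ and $\rho'=1/\cosh Y$. The triangle inequality for $|\sin|$ places $E$ between the two values

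$$
\frac{m(\rho\mp\rho')^2}{\rho\rho'}\quad\text{(parallel)},\qquad\frac{(\rho\rho'\mp m)^2}{\rho\rho'}\quad\text{(adjacent)}.
$$

Since $\rho\rho'\ge m$, we obtain $E_m\asymp me^{|x-y|}$ and $E_m\asymp e^{-x-y}$, respectively.

The point $k(x)$ lies within $Ce^{-x}$ of $(\pi,0)$. Hence $\xi\le Ce^{-\min(x,y)}$ for the same saddle, and $\eta\le Ce^{-\min(x,y)}$ for different saddles. Also $\ell_*\ge x+y$ in all cases. Equations (12) and (13) now give

$$
\Big|\frac1F-\frac{\iota}{\ell_*}\Big|\le\frac C{\ell_*\min(x,y)}, \tag{20}
$$

where $\iota=1$ for the same saddle and $\iota=0$ otherwise. When $\min(x,y)$ is bounded, the lower bound in (12) alone gives (20).

For parallel sides $\ell_*\ge R$, so the right side of (20) has Hilbert–Schmidt norm $O(R^{-1/2})$. Let $A$ and $A'$ be the sums of (19) over the axial mirrors and over the rotations by $\pm\pi/2$, respectively. Define

$$
P(x,y)=\frac1{2(2R-|x-y|)},\qquad \mathcal H(x,y)=\frac1{2(x+y)} .
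$$

Summing the blocks with the characters of $C_{4v}$ gives, with norm error $O(R^{-1/2})$,

$$
\begin{aligned}
-\mathcal W_{xy}&=A+A'-P, &\qquad -\mathcal W_g&=A-A'-P,\\
-\mathcal W_s&=-A-A'-P, & -\mathcal W_{x^2-y^2}&=-A+A'-P .
\end{aligned}\tag{21}
$$

By (12) and (20), the kernels satisfy the pointwise bounds

$$
|A-\mathcal H|+A'\le\frac C{xy},\qquad A,A'\ge\frac c{(x+y)^2},\qquad 0<P\le\min\Big(\mathcal H,\frac1{2R}\Big). \tag{22}
$$

We extend functions by zero beyond $R$. Then $\|P\|\le1/2$, and $P\psi\to0$ for each fixed $\psi\in L^2(1,\infty)$.

The kernel $\mathcal H$ is that of Hilbert's inequality [14]. The Mellin transform $\hat\psi(\nu)=\int\psi(x)x^{-1/2+i\nu}dx$ diagonalizes it:

$$
(\psi,\mathcal H\psi)=\int\frac{d\nu}{2\pi}\,\frac{\pi}{2\cosh\pi\nu}\,|\hat\psi|^2,\qquad\|\psi\|^2=\int\frac{d\nu}{2\pi}|\hat\psi|^2 . \tag{23}
$$

*Step 4. The limiting kernels.* Let $m\to0$ at fixed $x,y$. For adjacent sides,

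$$
E\to\frac1{\cosh X\cosh Y},\qquad \eta^2\to\eta_\pm^2=E\cosh^2\frac{X\pm Y}2 .
$$

The upper sign holds for both axial mirrors and the lower sign for both rotations. By continuity and Landen's transformation, (14) tends to

$$
F_\pm(x,y)=\int_0^1\frac{2\,ds}{t_s}\,\mathsf K\Big(\frac{\sqrt{(1-s^2)E}}{t_s}\Big),\qquad t_s^2=s^2+(1-s^2)\eta_\pm^2 . \tag{24}
$$

The majorant $C/(xy)$ is square integrable. By dominated convergence, on $(1,R)^2$,

$$
\|A-(2F_+)^{-1}\|_2\to0,\qquad\|A'-(2F_-)^{-1}\|_2\to0 . \tag{25}
$$

The corresponding statement holds for each block separately.

The integrand of (24) decreases with $t_s$, since it equals $\pi$ divided by the arithmetic–geometric mean of $t_s$ and $\sqrt{(1-s^2)E}$. Using $\eta_-\le\eta_+$, $t_s\le1$ and (15), we find

$$
F_-\ge F_+\ge2+\ln(4/E)\ge x+y. \tag{26}
$$

Using $\eta_+\le t_s\le1$ and the upper bound in (15), we find

$$
F_+\le\frac1{\eta_+}\Big(1+\frac E{4\eta_+^2}\Big)\Big(2+\ln\frac4E\Big).
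$$

These three factors are at most $1+\frac12e^{-2\min(X,Y)}$, $\,1+e^{-X-Y}$ and $x+y+e^{-2X}+e^{-2Y}$. Therefore

$$
0\le\frac1{x+y}-\frac1{F_+}\le\frac{e^{-2\min(X,Y)}}{2(x+y)}+\frac{e^{-X-Y}}{x+y}+\frac{e^{-2X}+e^{-2Y}}{(x+y)^2}. \tag{27}
$$

The three terms have Hilbert–Schmidt norms at most $1/4$, $1/4$ and $2/\sqrt{96}$.

In $F_-$ we substitute $t_s=\eta_-\cosh\theta$. Then $ds/t_s\ge d\theta$ and $2\mathsf K\ge\ln(16t_s^2/E)\ge|X-Y|+2\theta$. The upper limit $\theta_0$ satisfies

$$
\sinh\theta_0=\frac{\sinh\frac12(X+Y)}{\cosh\frac12(X-Y)}\ge\sinh\min(X,Y).
$$

Hence $F_-\ge\theta_0(|X-Y|+\theta_0)\ge XY$. Averaging this with (26) gives $F_-\ge(xy+1)/2$, and so

$$
\|F_-^{-1}\|_2^2\le\int_1^\infty\!\!\int_1^\infty\frac{4\,dx\,dy}{(xy+1)^2}=4\ln2 . \tag{28}
$$

*Step 5. The five channels.* On functions odd under inversion, only the differences $\mathcal W_\gamma-\mathcal W_{-\gamma}$ occur. They tend to zero in norm by Steps 3 and 4. Thus $\lambda_p\to0$.

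In the $s$ and $x^2-y^2$ channels, (21) and (25) give

$$
-\mathcal W=-\mathcal H+\mathcal U-P+o(1),\qquad \mathcal U=\mathcal H-\frac1{2F_+}\mp\frac1{2F_-} .
$$

The operator $\mathcal U$ is compact and independent of $R$. By (27) and (28),

$$
\|\mathcal U\|\le\frac14+\frac1{\sqrt{96}}+\sqrt{\ln2}<\frac65 .
$$

Compactness implies $\|P\,\mathcal U\|\to0$. For each fixed integer $l\ge1$, therefore, $(\mathcal U-P)^l=\mathcal U^l+(-P)^l+o(1)$. Taking norms and then letting $l\to\infty$ gives $\limsup\|\mathcal U-P\|\le\max(\|\mathcal U\|,1/2)$. Since $\mathcal H$ is a positive operator, this proves the bound for both channels.

In the $g$ channel, take the normalized function proportional to $x^{-1/2}$ on $(R^{1/3},R^{2/3})$. Its expectation of $\mathcal H$ tends to $\pi/2$ by (23). Its expectations of $1/(xy)$ and of $P$ are $O(R^{-1/3})$. Hence $\liminf\lambda_g\ge\pi/2$.

For the reverse inequality, define the kernel $\Omega(x,y)=|A-A'-P|(x,y)$. Let $\vartheta$ be its largest eigenvalue and $\psi\ge0$ a normalized eigenfunction. Both $\frac12(F_+^{-1}-F_-^{-1})$ and $P$ lie pointwise between $0$ and $\mathcal H$. So (25) gives

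$$
\lambda_g-O(R^{-1/2})\le\vartheta\le(\psi,\mathcal H\psi)+o(1)\le\frac\pi2+o(1). \tag{29}
$$

It follows that $\lambda_g$, $\vartheta$ and $(\psi,\mathcal H\psi)$ all tend to $\pi/2$.

In the $xy$ channel, compactly supported test functions give $\liminf\lambda_{xy}\ge\lambda_*$. By (22), the pointwise positive part of $P-A$ obeys

$$
(P-A)_+\le\min\Big(\frac1{2R},\frac C{xy}\Big)\le\frac C{\sqrt{Rxy}},\qquad\|(P-A)_+\|_2\le\frac{C\ln R}{\sqrt R}. \tag{30}
$$

Since $|A+A'-P|\le A+A'+(P-A)_+$ pointwise, $\lambda_{xy}\to\lambda_*$. The test function of the $g$ channel shows that $\lambda_*\ge\pi/2$. Equations (26) and (28) give the upper bound on $\lambda_*$. This proves (b).

*Step 6. Strict ordering.* Part (b) allows $\lambda_*=\pi/2$, so the $xy$ and $g$ channels need a finer comparison. Use the eigenfunction $\psi$ of $\Omega$ as a test function in the $xy$ channel. The pointwise identity $A+A'-P-\Omega=2\min(A-P,A')$ gives

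$$
\lambda_{xy}-\lambda_g\ge2\big(\psi,\min(A-P,A')\,\psi\big)-CR^{-1/2}. \tag{31}
$$

We must show that $\psi$ has enough weight at small $x$. Put $I=\int\psi\,x^{-1/2}dx$ and $J=\int\psi\,x^{-1}dx$. Because $(\psi,\mathcal H\psi)\to\pi/2$, the unit measure $|\hat\psi|^2d\nu/2\pi$ concentrates at $\nu=0$. Since $|\hat\psi|\le I$, this forces $I\to\infty$.

Fix $0<\kappa<1/16$ and let $\varphi(x)=x^{-1/2-\kappa}$. Constants may now depend on $\kappa$. We have $\Omega\ge\mathcal H-C/(xy)-1/(2R)$ and

$$
\int_0^\infty\frac{\varphi(y)\,dy}{x+y}=\frac{\pi\,\varphi(x)}{\cos\pi\kappa}.
$$

Removing the ranges $y<1$ and $y>R$ gives

$$
(\Omega\varphi)(x)\ge\frac\pi{2\cos\pi\kappa}\,\varphi(x)-\frac Cx-CR^{-1/2-\kappa}.
$$

Take the scalar product with $\psi$, and use $\int\psi\le R^{1/2}$ and $(\psi,\varphi)\ge R^{-\kappa}I$. For large $R$,

$$
\Big(\frac\pi{2\cos\pi\kappa}-\vartheta\Big)R^{-\kappa}I\le CJ+CR^{-\kappa}.
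$$

The bracket has a positive limit and $I\to\infty$. Therefore $J\ge R^{-\kappa}$ for large $R$.

By the Schwarz inequality, the range $x>R^{3\kappa}$ contributes at most $R^{-3\kappa/2}$ to $J$. Hence the integral of $\psi$ over $(1,R^{3\kappa})$ is at least $R^{-\kappa}/2$. For $x,y\le R^{3\kappa}$, Eq. (22) gives $\min(A-P,A')\ge cR^{-6\kappa}$. The negative part of this kernel is bounded by (30). Thus (31) becomes

$$
\lambda_{xy}-\lambda_g\ge cR^{-8\kappa}-CR^{-1/2}\ln R .
$$

Since $\kappa$ can be arbitrarily small, (c) follows. ∎

The same kernel can also be solved at the other end of the doping range.

**Theorem 2.** *As $n\to0$, all even-parity channels have $\lambda_\Gamma=O(n^2)$. The lowest $p$-wave harmonic gives an eigenvalue of $-\mathcal W$ equal to*

$$
\frac{2\pi n}{3(4+\pi)^2}\Big[1-\frac{6\pi(V_c+V_i)^2}{M\omega_0^2}\Big]+O(n^2).
$$

*Hence $p$-wave pairing leads whenever $6\pi(V_c+V_i)^2<M\omega_0^2$.*

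*Proof.* On the Fermi line $|k|^2=2\pi n+O(n^2)$. The measure $d\mu$ is uniform in angle with total mass $1/\pi$, up to relative errors $O(n)$. For a transfer between two Fermi points, the interpolated band of Step 1 has a zero for every $\tau$. Thus $t_+\ge m$ throughout, with $t_+=1-(1-s^2)|q|^2/16+O(n^2)$.

The filling of that band is $n_\tau=(t_+-m)/\pi+O(n^2)$. Integrating its occupation over $\tau$ at fixed $p$ shows that $[\bar e]=\int_0^1(n_0-n_\tau)\,d\tau$. Together with (6) and (14), this gives, up to $O(n^2)$,

$$
a=\frac1\pi\Big(1+\frac{1-m}2+\frac{|q|^2}{48}\Big),\qquad d=\frac\delta2-\frac{|q|^2}{24\pi},\qquad S=\delta m .
$$

Put $W_0=4\pi/(4+\pi)$. Equations (8) and (9) give $\tilde g=\frac14W_0(V_c+V_i)\,q+O(n^{3/2})$ and $\mathcal D=2/(M\omega_0^2)+O(n)$. Therefore

$$
W=\text{const}+W_1|k-k'|^2+O(n^2),\qquad W_1=W_0^2\Big[\frac1{48\pi}-\frac{(V_c+V_i)^2}{8M\omega_0^2}\Big],
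$$

where the constant tends to $W_0>0$. Up to $O(n^2)$, the even part of $W$ is a repulsive constant. The odd part is $-2W_1\,k\cdot k'$, which gives $-\mathcal W$ the eigenvalue $2W_1n$. ∎

The mechanism behind Theorem 1 is simple. Near half filling, the constraint leaves a repulsion equal to the inverse Lindhard function. Nesting screens it strongly between parallel sides of the Fermi square, and much less between adjacent sides. A gap that alternates in sign from one side to the next, which is $d_{xy}$, profits most from this.

Related effects are known in other settings. Charge fluctuations near quarter-filled charge order give $d_{xy}$ pairing through an intersite repulsion [15]. Gap equations in logarithmic variables have been used for pairing at a single Van Hove point [16].

Compared with Ref. [1], a $d$-wave state still leads at low doping, but its symmetry and origin change. The sizeable ionic coupling constant found there is screened to zero as $\delta\to0$. Moreover, $-W^{\rm ph}\ge0$ pointwise at every doping where the uniform state is stable. By the usual Perron–Frobenius argument, the phonon part alone then has its largest eigenvalue in the $s$ channel. At low density and below the threshold of Theorem 2, $p$-wave pairing replaces the extended $s$-wave state.

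The condition $V_{q=0}=0$ is needed for stability. For a Holstein coupling $V_0$, integrating out the phonon replaces $S$ by $S-\delta V_0^2/(2M\omega_0^2)$. The uniform state then becomes unstable at $q\to0$ when $V_0^2/(M\omega_0^2)>2m+\delta/(2a)$. This threshold vanishes with $\delta$, in line with the phase separation found in Ref. [5].

The results have several limitations:

- The limit $N\to\infty$ is taken first, and the expansion requires at least $N\delta\gg1$ [7]. For $N=2$, numerical work indicates a ferromagnet at low doping [17].
- The theorems concern the slave-boson kernel. The Hubbard-operator expansion of Ref. [8] contains additional terms.
- The ordering in Theorem 1 uses nearest-neighbour hopping and the absence of superexchange, so it is not a prediction for cuprates.
- The convergence is controlled only by logarithms of $\delta$. We have not estimated $\delta_0$ or determined the ordering at intermediate filling.

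To summarize, Eqs. (7)–(10) include the vertex corrections left open in Ref. [1] to leading order in $1/N$. At sufficiently low hole doping their leading solution has $d_{xy}$ symmetry, with a limiting coupling constant that is independent of all phonon parameters.
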